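\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\qfor{\quad\text{for }}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\B{\mathcal{B}}
\newcommand\T{\mathcal{T}}
\newcommand\Eesc{\widetilde{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The dichotomy for escaping and meandering endpoints]{A short proof of the
dichotomy for escaping and meandering endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an entire function of disjoint type that is a finite composition of
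functions of finite order in the Eremenko-Lyubich class. Its Julia set is a union
of curves, each running from an endpoint to infinity. Evdoridou and Sixsmith showed
that the endpoints which are not fast escaping form, together with infinity, a
totally separated set. In contrast, Alhabib and Rempe-Gillen showed that the
escaping endpoints together with infinity form a connected set. We give a short
proof of this dichotomy. The separating sets are written down explicitly in terms
of itineraries, and both halves of the result are derived from one elementary
inequality for the maximum modulus.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{Fatou set} $F(f)$ of a transcendental entire function $f$ is the largest
open set on which the iterates $f^n$ are normal, and the \emph{Julia set} $J(f)$ is
the rest of the plane. The basic theory of these sets can be found in \cite{Berg}.

For many functions the Julia set is a \emph{Cantor bouquet} \cite{AO,BJR}. We need
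only the following part of the definition: some homeomorphism $\C\to\R^2$ takes
$J(f)$ to a closed set of the form
\begin{equation}\label{brush}
\bigcup_{\alpha\in\Lambda}\,[t_\alpha,\infty)\times\{\alpha\},
\quad\text{where }\Lambda\subset\R\setminus\Q\text{ and }t_\alpha\geq0 .
\end{equation}
The curves in $J(f)$ that correspond to these half-lines are called \emph{hairs},
and the points that correspond to the points $(t_\alpha,\alpha)$ are called
\emph{endpoints}.

A space is \emph{totally separated} if, given two of its points, some open and
closed subset contains exactly one of them. Mayer \cite{Mayer} discovered that the
endpoints of $z\mapsto e^z+a$, $a<-1$, form a totally separated set which becomes
connected when $\infty$ is added. Alhabib and Rempe-Gillen \cite{AR} showed that the
escaping endpoints alone already have this property. Evdoridou and Rempe-Gillen
\cite{ER}, building on \cite{Fweb}, showed that the non-escaping endpoints behave in
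the opposite way; their result was later sharpened by Lipham \cite{Lipham}. Evdoridou
and Sixsmith \cite{ES} carried the dichotomy over from exponential maps to a large
class of functions. The aim of this paper is to give a simpler proof of their main
theorem.

Some definitions are needed for the statement. We write $I(f)$ for the
\emph{escaping set}, on which $f^n\to\infty$, and $M(r)=M(r,f)$ for the maximum of
$|f|$ on the circle $|z|=r$. If $R$ is such that $M(r)>r$ for $r\geq R$, then the
\emph{fast escaping set} \cite{BH} is
\[
A(f):=\{z:\text{for some }\ell\geq0,\ |f^{n+\ell}(z)|\geq M^n(R)\text{ for all }n\geq0\}.
\]
The choice of $R$ does not affect this set \cite[Theorem 2.2]{Fast}. We denote by
$\Eesc(f)$ the set of endpoints in $I(f)$, and by $E_M(f)$ the set of
\emph{meandering} endpoints, that is, those not in $A(f)$.

Let $S(f)$ be the closure of the set of critical and finite asymptotic values of
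$f$. The \emph{Eremenko-Lyubich class} $\B$ is made up of the transcendental entire
functions for which $S(f)$ is bounded. A function $f\in\B$ is of \emph{disjoint type}
if $S(f)$ lies in attracting basins and $F(f)$ is connected. It has \emph{finite
order} if $\log\log M(r)=O(\log r)$ as $r\to\infty$. The following result of
Bara\'nski, Jarque and Rempe \cite[Theorem 1.5]{BJR} ensures that endpoints are
defined for the functions we consider.

\begin{thmx}\label{theo:context}
If $f$ is of disjoint type, and is a composition of one or more functions of finite
order in the class $\B$, then $J(f)$ is a Cantor bouquet.
\end{thmx}

The result we prove is \cite[Theorem 1.1]{ES}.

\begin{theorem}\label{theo:main}
Suppose that $f$ is of disjoint type, and is a composition of one or more functions
of finite order in the class $\B$. Then
\begin{enumerate}[(I)]
\item $\Eesc(f)\cup\{\infty\}$ is connected;
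\item $E_M(f)\cup\{\infty\}$ is totally separated.
\end{enumerate}
\end{theorem}

In \cite{ES}, part (I) is quoted from \cite{AR}. Part (II) is obtained there by
passing to a normalised map by means of the quasiconformal conjugacy theorem of
\cite{Rigidity}, and showing that the conjugacy respects the fast escaping set. The
bounded slope and bounded wiggling of the tracts \cite{RRRS}, and growth lemmas from
\cite{RRS}, are then used in an inductive construction of curves, which shows that a
certain open set has bounded components. The case of a composition is not written
out.

We use none of these results, and we construct no sequence of curves. Instead we cut
$J(f)$ into pieces, and consider the meandering points whose $n$th iterate, for every
$n$, lies in a piece that comes within distance $M^n(R)$ of the origin. This set is
closed for trivial reasons. It is also open, because a meandering orbit eventually
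falls inside one of the discs $|z|<M^n(R)$, and from then on the condition holds
automatically for all nearby orbits. Finally it is bounded, by an inequality
(Proposition~\ref{prop:key}) that we prove directly from Koebe's theorem.
Compositions need only a short induction. The same inequality also leads to a direct
proof of (I).

Several of the ingredients have precedents. Proposition~\ref{prop:key} is a form of
the head-start property of \cite{Bar,RRRS}, with a growth rate as in
\cite[Lemma 3.2]{RRS}. For exponential maps, the fact that a point far to the right
must escape quickly if its orbit has controlled imaginary parts is central to
\cite{ER}, and this is the closest relative of our argument for (II). For (I) we
follow the plan used for exponential maps in \cite{AR}: find a closed union of
escaping hairs in which endpoints are dense, and then argue as for Lelek's fan
\cite{Lelek}.

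\subsection*{Structure}
Section~\ref{sec:prelim} fixes logarithmic coordinates and itineraries.
Section~\ref{sec:estimates} contains the main inequality. Part (II) of
Theorem~\ref{theo:main} is proved in Section~\ref{sec:meandering}, and part (I) in
Section~\ref{sec:escaping}.

\subsection*{Notation}
We write $\HH_a:=\{u:\re u>a\}$, and $d_V$ for hyperbolic distance (of curvature
$-1$) in a domain $V$. For an entire function $g$ we set
$\mu_g(t):=\log M(e^t,g)$. If $\gamma$ is a curve in $\C\setminus\{0\}$, defined on a
compact interval, then $\Delta(\gamma)$ is the modulus of the total change in a
continuous branch of the logarithm along $\gamma$.

\section{Functions in the Eremenko-Lyubich class}\label{sec:prelim}

\subsection{The logarithmic transform}
Take $g\in\B$ and a bounded Jordan domain $D\supset S(g)\cup\{0,g(0)\}$. Put
\[
\Omega:=\C\setminus\overline D,\qquad H:=\exp^{-1}(\Omega),\qquad
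\T:=\exp^{-1}(g^{-1}(\Omega)).
\]
The components of $\T$ are called \emph{tracts}. We recall the standard facts about
these sets; see \cite{EL} and \cite[Section 3]{BJR}.
\begin{enumerate}[(i)]
\item $H$ is a simply connected domain that contains a right half-plane. Both $H$
and $\T$ are $2\pi i$-periodic, with real parts bounded below.
\item The exponential is injective on each tract, and a compact set meets only
finitely many tracts.
\item There is an analytic map $G:\T\to H$, the \emph{logarithmic transform}, which
satisfies $\exp\circ\,G=g\circ\exp$ and takes each tract conformally onto $H$.
\end{enumerate}
A tract contains no disc of radius greater than $\pi$, so by Koebe's theorem its
hyperbolic density is at least $1/(2\pi)$. This gives the estimate of Eremenko and
Lyubich in the form
\begin{equation}\label{expand}
|u-v|\leq2\pi\,d_H(G(u),G(v)),\qfor u,v\text{ in the same tract}.
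\end{equation}
Also, if $x>0$ and $\re u,\re v\geq a+x$, then the formula for distance in a
half-plane gives
\begin{equation}\label{halfplane}
d_{\HH_a}(u,v)\leq2\operatorname{arsinh}\frac{|u-v|}{2x}
\leq2\log\left(1+\frac{|u-v|}{x}\right).
\end{equation}

\subsection{Functions of disjoint type}
From now on $f$ is as in Theorem~\ref{theo:main}, and $\mu:=\mu_f$. Since $f$ is of
disjoint type, there is a bounded Jordan domain $D\supset S(f)$ with
$f(\overline D)\subset D$ \cite[Section 2]{MB}. We conjugate by a translation so that
$0\in D$. (This respects the fast escaping set: if $f_1(z)=f_2(z+c)-c$, then
$M(r,f_1)+2|c|\leq M(r+2|c|,f_2)$ for large $r$, and the same holds with $f_1$ and
$f_2$ exchanged.)

The symbols $\Omega$, $H$ and $\T$ now refer to $f$ and this domain $D$. We write $F$
for the logarithmic transform of $f$, and $\phi_T:H\to T$ for the inverse of $F$ on a
tract $T$. We fix $a>0$ with $\HH_a\subset H$. Note that $\T\subset H$ and
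$\overline D\subset F(f)$. Thus $X:=\exp^{-1}(J(f))$ is a closed subset of $\C$ that
lies in $\T$, and $F(X)\subset X$.

If $b>0$ is so large that $H+b\subset\HH_a$, then
\begin{equation}\label{shift}
\sup_{u\in X}d_H(u,u+b)<\infty .
\end{equation}
Indeed, \eqref{halfplane} gives a bound where $\re u\geq a+1$, and the rest of $X$ is
compact modulo $2\pi i$.

\subsection{Itineraries}
We call the components of $f^{-2}(\Omega)$ \emph{pieces}. They are the sets
$\exp\phi_T(T')$, where $T$ and $T'$ are tracts. So two points in the same piece have
logarithms in a common tract. Moreover, if $u,v\in X$ lie in a common tract, then
\begin{equation}\label{samepiece}
e^u,e^v\text{ lie in the same piece}\iff F(u),F(v)\text{ lie in the same tract}.
\end{equation}

For $z\in J(f)$, let $P_n(z)$ be the piece containing $f^n(z)$. The sequence
$(P_n(z))_{n\geq0}$ is the \emph{itinerary} of $z$. The pieces are disjoint open sets
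that cover $J(f)$. Hence \emph{each $P_n$ is locally constant on $J(f)$}, and a
bounded subset of $J(f)$ meets only finitely many pieces. We say that a piece
\emph{reaches} $r$ if it contains a point of $J(f)$ of modulus at most $r$.

\section{Estimates in tracts}\label{sec:estimates}
The first lemma is the only place where we use the growth hypothesis directly. For a
single function it is the exponential separation of orbits from \cite{RRRS}. We state
it in a way that is inherited by compositions.

\begin{lemma}\label{lem:stretch}
Let $g$ be a composition of one or more functions of finite order in the class $\B$.
There is $C>1$ such that, if $t\geq C$ and $\gamma$ is a curve in
$\C\setminus\{0\}$ on which $\log|g|\geq C$, then
\[
\Delta(g\circ\gamma)\leq\mu_g(t)^2\quad\Longrightarrow\quad\Delta(\gamma)\leq Ct .
\]
\end{lemma}
\begin{proof}
Suppose first that $g\in\B$ has finite order. Take a logarithmic transform of $g$
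whose range is a half-plane $\HH_{a'}$. If $C\geq a'+1$, then a lift of $\gamma$ under
the exponential lies in a single tract. By \eqref{expand} and \eqref{halfplane},
\[
\Delta(\gamma)\leq4\pi\log(1+\Delta(g\circ\gamma))\leq4\pi\log(1+\mu_g(t)^2),
\]
and the right-hand side is $O(t)$ because $g$ has finite order.

Now suppose that $g=g_2\circ g_1$, and that the lemma holds for $g_1$ and $g_2$ with
constants $C_1$ and $C_2$. Put $s:=\mu_{g_1}(t)$. If $C\geq\max\{C_1,C_2\}$ is large
enough, then $\log|g_1|\geq C_1$ on $\gamma$, $s\geq C_2$, and
$0<\mu_g(t)\leq\mu_{g_2}(s)$. The lemma for $g_2$ gives
$\Delta(g_1\circ\gamma)\leq C_2s\leq s^2$, and the lemma for $g_1$ then gives
$\Delta(\gamma)\leq C_1t$.
\end{proof}

Part (b) of the next lemma is a version of the Ahlfors spiral theorem; compare
\cite[Section 5]{RRRS}.

\begin{lemma}\label{lem:tracts}
There is $C'>1$ with the following property. Let $t\geq C'$, and let $u,v\in X$ lie
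in the same tract $T$. Then $|u-v|\leq C't$ in each of the following cases:
\begin{enumerate}[(a)]
\item $|F(u)-F(v)|\leq\mu(t)^2$;
\item $\re u\leq t$ and $\re v\leq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:stretch} for $f$. We may assume that $C>a$
and $t\geq C$.

(a) Fix $b>0$ with $H+b\subset\HH_C$. Applying Lemma~\ref{lem:stretch} to the image
under $\exp\circ\,\phi_T$ of the segment from $F(u)+b$ to $F(v)+b$, we obtain
\[
|\phi_T(F(u)+b)-\phi_T(F(v)+b)|\leq Ct .
\]
By \eqref{expand} and \eqref{shift}, these two points are within a fixed distance of
$u$ and $v$ respectively.

(b) Fix one inverse branch $\phi$ of $F$, and a real number $s_0>\max\{C,\mu(C)\}$.
For $s\geq s_0$, put $x(s):=\re\phi(s)$. Then $s\leq\mu(x(s))$, so $x(s)\geq C$, and
$x(s)\to\infty$ as $s\to\infty$. Lemma~\ref{lem:stretch}, applied to
$\exp\circ\,\phi$ on $[s_0,s]$ and with $x(s)$ in place of $t$, gives
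$|\phi(s)-\phi(s_0)|\leq Cx(s)$.

Let $\Gamma$ consist of $\phi([s_0,\infty))$ and the horizontal half-line going left
from $\phi(s_0)$. This curve runs from real part $-\infty$ to real part $+\infty$
inside the set
\[
\Sigma:=\{x+iy:|y-\im\phi(s_0)|\leq C\max\{x,0\}\}.
\]
So it meets every path from a point above $\Sigma$ to a point below $\Sigma$. On the
other hand, by (i) and (ii), it meets only a finite number $N$ of tracts.

If $|\im u-\im v|>2Ct+2\pi(N+1)$, then for at least $N+1$ integers $m$ one of
$u+2\pi im$ and $v+2\pi im$ is above $\Sigma$ and the other is below. The $N+1$
distinct tracts $T+2\pi im$ then all meet $\Gamma$, which is impossible. Hence
$|\im u-\im v|=O(t)$. Since real parts are bounded below in $\T$, we also have
$|\re u-\re v|=O(t)$.
\end{proof}

We can now prove the inequality on which the rest of the paper depends.

\begin{proposition}\label{prop:key}
There are constants $K,R_0>1$, with $M(r)>r$ for $r\geq R_0$, such that the following
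holds. Suppose that $r\geq R_0$, $n\geq0$, $z\in J(f)$, and that $P_j(z)$ reaches
$M^j(r)$ for $0\leq j<n$. Then
\[
|f^n(z)|\leq(M^n(r))^K\quad\Longrightarrow\quad|z|\leq r^K .
\]
\end{proposition}
\begin{proof}
Set $K:=C'+1$. Choose $R_0\geq e^{C'}$ so large that $\mu(t)>\max\{t,C'K\}$ for
$t\geq\log R_0$. By induction, it is enough to treat the case $n=1$.

Put $t:=\log r$, and take $p\in P_0(z)\cap J(f)$ with $|p|\leq r$. Let $u$ and $v$ be
logarithms of $z$ and $p$ in a common tract. By \eqref{samepiece}, $F(u)$ and $F(v)$
also lie in a common tract, and both have real part at most $K\mu(t)$. By
Lemma~\ref{lem:tracts}(b),
\[
|F(u)-F(v)|\leq C'K\mu(t)\leq\mu(t)^2 .
\]
By Lemma~\ref{lem:tracts}(a), $|u-v|\leq C't$. Hence $\re u\leq t+C't=Kt$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}(II)}\label{sec:meandering}
Write $Z:=J(f)\setminus A(f)$, so that $E_M(f)\subset Z$.

\begin{lemma}\label{lem:clopen}
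For $R\geq R_0$, the set
\[
W_R:=\{z\in Z:P_n(z)\text{ reaches }M^n(R)\text{ for all }n\geq0\}
\]
is bounded, is open and closed in $Z$, and contains every $z\in Z$ with $|z|\leq R$.
\end{lemma}
\begin{proof}
If $|z|\leq R$, then $|f^n(z)|\leq M^n(R)$ for all $n$, which gives the last claim.
The set $W_R$ is closed in $Z$ because each $P_n$ is locally constant.

Let $z\in W_R$. Since $z\notin A(f)$, there is $n\geq0$ with $|f^n(z)|<M^n(R)$.
Proposition~\ref{prop:key} gives $|z|\leq R^K$, so $W_R$ is bounded. If $w\in Z$ is
close enough to $z$, then $P_j(w)=P_j(z)$ for $j<n$, and $|f^n(w)|<M^n(R)$. The latter
implies that $|f^j(w)|\leq M^j(R)$ for all $j\geq n$. So $P_j(w)$ reaches $M^j(R)$ for
every $j$, and $W_R$ is open in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(II)]
Let $z\in E_M(f)$, and take $R\geq\max\{R_0,|z|\}$. By Lemma~\ref{lem:clopen}, the set
$W:=W_R\cap E_M(f)$ is open and closed in $E_M(f)\cup\{\infty\}$. It contains $z$ but
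not $\infty$.

Any other point $z'\in E_M(f)$ lies on a different hair. Cutting \eqref{brush} along a
horizontal line of rational height gives an open and closed subset $V$ of $J(f)$ that
contains $z$ but not $z'$. Then $W\cap V$ is open and closed in
$E_M(f)\cup\{\infty\}$, and contains $z$ but not $z'$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}(I)}\label{sec:escaping}
We begin with the usual shrinking property of inverse branches. Given $u\in X$, let
$T_n$ be the tract containing $u_n:=F^n(u)$, and set
$\Phi_n:=\phi_{T_0}\circ\dots\circ\phi_{T_{n-1}}$. This map is univalent on $H$, and
takes $u_n$ to $u$.

\begin{lemma}\label{lem:shrink}
For each $\rho>0$, the diameter of $\Phi_n(\{v\in H:d_H(v,u_n)\leq\rho\})$ tends to
zero as $n\to\infty$.
\end{lemma}
\begin{proof}
The domains $\Phi_n(H)$ decrease. No disc about $u$ lies in all of them, since
otherwise the iterates of $f$ would omit $D$ near $e^u\in J(f)$, contrary to Montel's
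theorem. So the distance from $u$ to $\partial\Phi_n(H)$ tends to zero. By Koebe's
distortion theorem, the diameter in question is at most this distance times a
constant that depends only on $\rho$.
\end{proof}

The next lemma is known from \cite{RRRS} and \cite{RRS}. We deduce it from
Proposition~\ref{prop:key}, using the speed ordering introduced in \cite{RRRS}.

\begin{lemma}\label{lem:order}
Suppose that $z$ and $w$ lie on the same hair, and that $z$ is further along the hair
from the endpoint than $w$ is. Then $z\in A(f)$, and $|f^n(z)|>|f^n(w)|$ for all large
$n$.
\end{lemma}
\begin{proof}
For any $z,w\in J(f)$ with the same itinerary, say that $z$ \emph{overtakes} $w$ if,
for some $m\geq0$,
\[
|f^m(z)|>r^K,\quad\text{where }r:=\max\{|f^m(w)|,R_0\}.
\]
In this case $|f^{m+n}(w)|\leq M^n(r)$ for all $n$, and so Proposition~\ref{prop:key}
gives $|f^{m+n}(z)|>(M^n(r))^K$ for all $n$. Thus the conclusions of the lemma hold,
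and in particular $w$ does not overtake $z$.

We claim that if neither point overtakes the other, then $z=w$. Take logarithms $u,v$
of $z,w$ in a common tract. By \eqref{samepiece}, $u_n$ and $v_n:=F^n(v)$ lie in a
common tract for every $n$. Both have real part at most $Kx_n$, where
\[
x_n:=\max\{\min\{\re u_n,\re v_n\},\log R_0\},
\]
and so $|u_n-v_n|\leq C'Kx_n$ by Lemma~\ref{lem:tracts}(b). For a sufficiently large
fixed $b$, both $u_n+b$ and $v_n+b$ have real part at least $a+x_n$. Hence
$d_H(u_n,v_n)$ is bounded, by \eqref{halfplane} and \eqref{shift}. Since
$\Phi_n(v_n)=v$, Lemma~\ref{lem:shrink} gives $u=v$, as claimed.

A hair is connected, so its points share an itinerary. The pairs $(z,w)$ on a given
hair with $z$ further along than $w$ form a connected set. It is the disjoint union of
two relatively open subsets, on which $z$ overtakes $w$ and $w$ overtakes $z$
respectively. The first is non-empty because the hair is unbounded, so the second is
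empty.
\end{proof}

\begin{remark}
Lemma~\ref{lem:order} shows that $E_M(f)=Z$. Its proof also shows that distinct points
of $Z$ have distinct itineraries. Combined with Lemma~\ref{lem:clopen}, this proves
that $Z\cup\{\infty\}$ is totally separated without any appeal to
Theorem~\ref{theo:context}.
\end{remark}

We now construct the family of escaping hairs. We prescribe the itinerary at even
times, which forces escape, and use the freedom at odd times to produce endpoints.

\begin{lemma}\label{lem:subfan}
Let $O$ be an open set that meets $J(f)$. There is a closed set $Y\subset I(f)$ which
meets $O$, is a union of hairs, and has a dense subset consisting of endpoints.
\end{lemma}
\begin{proof}
First we find $y\in O\cap J(f)$ whose itinerary contains no piece infinitely often.
Fix a tract $T$ that meets $X$. The pieces $Q_m:=\exp\phi_T(T+2\pi im)$, $m\geq0$, are
distinct. Each lies in $\exp T$ and is mapped onto $\exp T$ by $f$, so each meets
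$J(f)$. Choose $R\geq R_0$ such that $Q_0$ reaches $R$, and let $m_n\to\infty$ so
slowly that $Q_{m_n}$ reaches $M^n(R)$ for all $n\geq0$. Take a point of
$Q_{m_n}\cap J(f)$ of modulus at most $M^n(R)$, and pull it back through
$Q_{m_{n-1}},\dots,Q_{m_0}$ in turn. By Proposition~\ref{prop:key}, the resulting
point has modulus at most $R^K$. A limit $\zeta$ of a subsequence of these points has
itinerary $(Q_{m_n})_{n\geq0}$. In particular $\zeta\neq f(\zeta)$, so by Montel's
theorem some $y\in O$ is mapped by an iterate of $f$ to $\zeta$ or to $f(\zeta)$. This
point $y$ has the required property.

Now set
\[
Y:=\{z\in J(f):P_n(z)=P_n(y)\text{ for all even }n\}.
\]
This is a closed union of hairs that contains $y$. A bounded subset of $J(f)$ meets
only finitely many pieces, so $f^{2n}(z)\to\infty$ for $z\in Y$. By continuity of $f$,
we also have $f^{2n-1}(z)\to\infty$. Hence $Y\subset I(f)$.

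It remains to approximate a point $z\in Y$, not itself an endpoint, by endpoints in
$Y$. Let $w\in Y$ be the endpoint of the hair containing $z$. Let $u$ be a logarithm
of $z$, and define $u_n$, $T_n$ and $\Phi_n$ as above. By Lemma~\ref{lem:order}, for
all large odd $n$ we have
\[
a+1\leq\log|f^{n+1}(w)|<\re F(u_n).
\]
The segment from $u_n$ to $u_n+2\pi i$ leaves $T_n$, and where it first does so we
have $|f\circ\exp|\leq e^a$. So it contains a point $u_n'\in T_n$ with
$\re F(u_n')=\log|f^{n+1}(w)|$. Let $\omega_n$ be a logarithm of $f^{n+1}(w)$ within
distance $\pi$ of $F(u_n')$, and put $v_n:=\phi_{T_n}(\omega_n)$. By \eqref{expand} and
\eqref{halfplane},
\[
|v_n-u_n|\leq2\pi+4\pi\log(1+\pi).
\]
Since $\re u_n\to\infty$, the distances $d_H(v_n,u_n)$ are bounded. By
Lemma~\ref{lem:shrink}, the points $z_n:=\exp\Phi_n(v_n)$ tend to $z$.

By construction $f^{n+1}(z_n)=f^{n+1}(w)$, so $z_n\in J(f)$ and
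$P_j(z_n)=P_j(w)=P_j(z)$ for $j>n$. Also $F^j(\Phi_n(v_n))\in T_j$ for $j\leq n$, so
$P_j(z_n)=P_j(z)$ for $j<n$, by \eqref{samepiece}. As $n$ is odd, $z_n\in Y$.

Finally, the endpoints are exactly the points of $J(f)$ that lie in the interior of no
arc in $J(f)$. This is a local property, and $f:J(f)\to J(f)$ is a local
homeomorphism, because $J(f)$ is completely invariant and contains no critical points.
Since $w$ is an endpoint, so are $f^{n+1}(w)$ and $z_n$.
\end{proof}

The last step is in essence Lelek's theorem \cite{Lelek} on the endpoints of his fan.
We include a short argument for it.

\begin{proof}[Proof of Theorem~\ref{theo:main}(I)]
Suppose that $\Eesc(f)\cup\{\infty\}$ is not connected. Then it has a non-empty open
and closed subset $U$ with $\infty\notin U$. This set is bounded, and
$U=O\cap\Eesc(f)$ for some open set $O\subset\C$. Take $Y$ from
Lemma~\ref{lem:subfan}, and let $L:=\overline{O\cap Y}\subset Y$. The endpoints in $Y$
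escape and are dense in $Y$, so $U\cap Y$ is dense in $L$. In particular, $L$ is
compact and non-empty.

Identify $J(f)$ with the closed set \eqref{brush}, and let $\Lambda'\subset\Lambda$ be
the compact set of second coordinates of points of $L$. The function
$\alpha\mapsto t_\alpha$ on $\Lambda'$ has closed sublevel sets, so by Baire's theorem
it has a point of continuity $\alpha$. Every point of $L$ with second coordinate
$\alpha$ is a limit of endpoints $(t_\beta,\beta)$ with $\beta\in\Lambda'$, and
therefore equals $p:=(t_\alpha,\alpha)$. Thus $L$ meets the hair of $p$ in exactly the
point $p$.

Now $p$ is an escaping endpoint in the closure of $U$, so $p\in U\subset O$. The whole
hair of $p$ lies in $Y$, and so an initial arc of it lies in $O\cap Y\subset L$. This
is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO}
\textsc{Aarts, J.~M., and Oversteegen, L.~G.}
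The geometry of Julia sets.
\emph{Trans. Amer. Math. Soc. 338} (1993), 897--918.

\bibitem{AR}
\textsc{Alhabib, N., and Rempe-Gillen, L.}
Escaping endpoints explode.
\emph{Comput. Methods Funct. Theory 17} (2017), 65--100.

\bibitem{Bar}
\textsc{Bara\'nski, K.}
Trees and hairs for some hyperbolic entire maps of finite order.
\emph{Math. Z. 257} (2007), 33--59.

\bibitem{BJR}
\textsc{Bara\'nski, K., Jarque, X., and Rempe, L.}
Brushing the hairs of transcendental entire functions.
\emph{Topology Appl. 159} (2012), 2102--2114.

\bibitem{Berg}
\textsc{Bergweiler, W.}
Iteration of meromorphic functions.
\emph{Bull. Amer. Math. Soc. (N.S.) 29} (1993), 151--188.

\bibitem{BH}
\textsc{Bergweiler, W., and Hinkkanen, A.}
On semiconjugation of entire functions.
\emph{Math. Proc. Cambridge Philos. Soc. 126} (1999), 565--574.

\bibitem{EL}
\textsc{Eremenko, A.~E., and Lyubich, M.~Yu.}
Dynamical properties of some classes of entire functions.
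\emph{Ann. Inst. Fourier (Grenoble) 42} (1992), 989--1020.

\bibitem{Fweb}
\textsc{Evdoridou, V.}
Fatou's web.
\emph{Proc. Amer. Math. Soc. 144} (2016), 5227--5240.

\bibitem{ER}
\textsc{Evdoridou, V., and Rempe-Gillen, L.}
Non-escaping endpoints do not explode.
\emph{Bull. Lond. Math. Soc. 50} (2018), 916--932.

\bibitem{ES}
\textsc{Evdoridou, V., and Sixsmith, D.~J.}
The topology of the set of non-escaping endpoints.
arXiv:1802.02738 (2018).

\bibitem{Lelek}
\textsc{Lelek, A.}
On plane dendroids and their end points in the classical sense.
\emph{Fund. Math. 49} (1961), 301--319.

\bibitem{Lipham}
\textsc{Lipham, D.~S.}
The topological dimension of radial Julia sets.
arXiv:2002.00853 (2020).

\bibitem{Mayer}
\textsc{Mayer, J.~C.}
An explosion point for the set of endpoints of the Julia set of $\lambda\exp(z)$.
\emph{Ergodic Theory Dynam. Systems 10} (1990), 177--183.

\bibitem{MB}
\textsc{Mihaljevi\'c-Brandt, H.}
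Semiconjugacies, pinched Cantor bouquets and hyperbolic orbifolds.
\emph{Trans. Amer. Math. Soc. 364} (2012), 4053--4083.

\bibitem{Rigidity}
\textsc{Rempe, L.}
Rigidity of escaping dynamics for transcendental entire functions.
\emph{Acta Math. 203} (2009), 235--267.

\bibitem{RRS}
\textsc{Rempe, L., Rippon, P.~J., and Stallard, G.~M.}
Are Devaney hairs fast escaping?
\emph{J. Difference Equ. Appl. 16} (2010), 739--762.

\bibitem{Fast}
\textsc{Rippon, P.~J., and Stallard, G.~M.}
Fast escaping points of entire functions.
\emph{Proc. Lond. Math. Soc. (3) 105} (2012), 787--820.

\bibitem{RRRS}
\textsc{Rottenfu{\ss}er, G., R\"uckert, J., Rempe, L., and Schleicher, D.}
Dynamic rays of bounded-type entire functions.
\emph{Ann. of Math. (2) 173} (2011), 77--125.

\end{thebibliography}
\end{document}
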